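# Optimal Synchronization Markers With Any Error Tolerance: The Levenshtein Bound Is Exact for Almost All Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary synchronization marker fixes some positions of a block so that block boundaries can be recognized under noise, whatever the other positions carry. Levenshtein proved in 1971 that a marker of length $n$ and comma-free index $\rho$ fixes at least $\sqrt{2\rho(n-1)}$ positions, and he attained this bound for $\rho\le2$. We prove that for every $\rho$ the minimum number of fixed positions is exactly $\lceil\sqrt{2\rho(n-1)}\rceil$ for almost all $n$, and is at most one more for all $n\ge5000\rho^3$. The markers are explicit. A second construction exceeds the bound by only $\mathcal O(\sqrt{\rho\log n})$ positions, uniformly over nearly the whole range of possible indices. Consequently, for any prescribed error tolerance, the synchronization layer of self-synchronizing pulse position modulation can be built within one time slot of the optimum once the frame is long enough.

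**Index Terms.** Synchronization, comma-free code, difference system of sets, Levenshtein bound, redundancy, pulse position modulation.

## I. Introduction

This paper is concerned with the exact cost of synchronization by markers. We ask how many positions of a binary block must be fixed in advance if the receiver is to find the block boundaries in spite of a given number of errors.

The tolerance of a marker is measured by its comma-free index $\rho$. A marker of index $\rho$ distinguishes aligned windows from misaligned ones under up to $\lfloor(\rho-1)/2\rfloor$ bit flips. Levenshtein [1], [2] showed that such markers are equivalent to *difference systems of sets* (DSSs), and that the least number $r(n,\rho)$ of fixed positions in a binary block of length $n$ satisfies
$$r(n,\rho)\ \ge\ L(n,\rho):=\Big\lceil\sqrt{2\rho(n-1)}\,\Big\rceil. \tag{1}$$

Optimal markers of every length are known for $\rho=1$ and $\rho=2$ [1], [3]. Neither index is large enough to tolerate a single bit flip. For $\rho\ge3$, the optimal markers in the literature come from algebraic constructions at special parameters, such as those based on cyclotomy [4], [5], or from computer searches at small lengths [6].

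The problem reappears in pulse position modulation (PPM). Fujiwara [7] used a DSS with two sets as a synchronization layer that can be added to any modulation of PPM type, so that $r(n,\rho)$ is the number of time slots spent on synchronization. On the evidence of the known examples, he suggested that $r(n,\rho)$ is in general equal or very close to the bound (1). Tsunoda and Fujiwara [8] later proved by a probabilistic argument that the Levenshtein bound is attained up to a factor $1+o(1)$ for every alphabet size and every relative index $\rho/n$. An estimate of this kind does not determine the optimum at any length.

Our main purpose is to confirm the suggestion of [7] in exact form. We prove that
$$L(n,\rho)\ \le\ r(n,\rho)\ \le\ \Big\lceil\sqrt{2\rho(n-1)+195\rho^2}\,\Big\rceil\qquad(n\ge5000\rho).$$
The gap under the square root does not depend on $n$. For each $\rho$, the two sides therefore agree for all but $\mathcal O(\rho^{3/2}\sqrt X)$ of the lengths $n\le X$. To our knowledge, the optimum had not been determined on a set of lengths of positive density for any $\rho\ge3$. We also treat large indices and show that
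$$r(n,\rho)=\Big(1+\mathcal O\big(\sqrt{(\log n)/n}\big)\Big)\sqrt{2\rho(n-1)}$$
uniformly for all $\rho$ up to nearly $n/2$.

Both constructions start from the classical idea of pairing an interval with an arithmetic progression [1], [3]. Using $\rho$ progressions covers the large differences $\rho$ times. The small differences are the obstacle: an interval has only two ends, so at most two outside points are adjacent to it. Repairing this by adding points is too expensive, since each added point wastes on the order of $\sqrt{\rho n}$ differences.

Instead we let the progressions enter the interval, and we move each displaced point of the interval by one period. This adds no points and preserves the residues on which the large differences depend. The resulting holes supply the small differences.

## II. Optimal Markers

This section has three subsections. Subsection II-A recalls the connection between markers and DSSs. Subsection II-B determines the optimal redundancy and applies the result to PPM. Subsection II-C deals with large indices. Throughout, intervals are sets of integers and logarithms are natural.

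### A. Markers and difference systems of sets

A *splice* of $x,y\in\mathbb F_2^n$ is a word $(x_s,\dots,x_{n-1},y_0,\dots,y_{s-1})$ with $1\le s\le n-1$. A code has *comma-free index* $\rho$ if every splice of two codewords is at Hamming distance at least $\rho$ from every codeword.

Let $D_0,D_1$ be disjoint subsets of $\mathbb Z_n$. Their *outer differences* are the $2|D_0||D_1|$ entries of the multiset
$$\{\beta-\alpha,\ \alpha-\beta\ \mid\ \alpha\in D_0,\ \beta\in D_1\}.$$
The pair $\{D_0,D_1\}$ is a *DSS of index $\rho$* if every nonzero element of $\mathbb Z_n$ occurs at least $\rho$ times as an outer difference. Its *redundancy* is $|D_0|+|D_1|$, and $r(n,\rho)$ is the least redundancy of such a DSS. The associated *marker code* consists of all words equal to $0$ on $D_0$ and to $1$ on $D_1$.

**Proposition 2.1** ([1]). *The marker code has comma-free index $\rho$ if and only if $\{D_0,D_1\}$ is a DSS of index $\rho$. In that case*
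$$2|D_0||D_1|\ge\rho(n-1), \tag{2}$$
*and hence (1) holds.*

*Proof.* Compare a codeword with a splice at shift $s$. They must differ at position $i$ if one of $i$ and $i+s$ lies in $D_0$ and the other lies in $D_1$. They can be made to agree at all other positions simultaneously. The least distance at shift $s$ is thus the multiplicity of $s$ as an outer difference. Counting outer differences gives (2), and (1) follows from $(|D_0|+|D_1|)^2\ge4|D_0||D_1|$. ∎

The multiset of outer differences is invariant under negation. It therefore suffices to check the differences $d$ with $1\le d\le\lfloor n/2\rfloor$.

### B. The exact redundancy

For a finite set $P$ of integers and $d\ge1$, put $R_P(d)=|\{p\in P\mid p-d\in P\}|$. Call $P$ *scattered* if $R_P(d)\le|P|/2$ for every $d\ge1$. One scattered set of size $\rho$ yields DSSs of index $\rho$ at all large lengths.

**Theorem 2.2.** *Let $P\subseteq[0,w)$ be a scattered set of size $\rho$, and put $W=2w-1$. Let $a,J,n$ be positive integers such that*
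$$a\ge W,\qquad \lfloor n/2\rfloor+W\le aJ\le n-W.$$
*Then*
$$D_0=\big([W-a,W)\setminus P\big)\cup(P-a),\qquad D_1=\{p+ja\mid p\in P,\ 0\le j<J\}$$
*form a DSS of index $\rho$ over $\mathbb Z_n$ with $|D_0|=a$ and $|D_1|=\rho J$.*

*Proof.* We first regard the sets as sets of integers. Since $a\ge W\ge w$, the interval $[W-a,W)$ contains $P$. The set $D_0$ is obtained from this interval by subtracting $a$ from each point of $P$. Hence $D_0$ is a complete system of residues modulo $a$.

The elements of $P$ are distinct modulo $a$, so $|D_1|=\rho J$. The elements of $D_1$ with $j=0$ have been removed from $D_0$, and those with $j\ge1$ are at least $a\ge W$. Thus the two sets are disjoint. Both lie in $[-a,\,a(J-1)+W)$, an interval of at most $n$ integers, so reduction modulo $n$ identifies no two of their elements.

Fix $d$ with $1\le d\le\lfloor n/2\rfloor$. For each $p\in P$, let $\alpha$ be the element of $D_0$ congruent to $p-d$ modulo $a$, and write
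$$\alpha+d=p+ja.$$
Since $ja\le W-1+d<aJ$, we have $j<J$.

Suppose that $j<0$. Then $\alpha\le p-d-a<W-a$, so $\alpha+a\in P$. Moreover $0\le\alpha+a\le p-d<w$, and $\alpha+a\equiv p-d\pmod a$. As $w\le a$, it follows that $p-d=\alpha+a\in P$.

Therefore $\alpha+d\in D_1$ whenever $p-d\notin P$. Distinct $p$ give distinct pairs, so
$$|\{(\alpha,\beta)\in D_0\times D_1\mid\beta-\alpha=d\}|\ \ge\ \rho-R_P(d).$$
If $d\ge w$, then $R_P(d)=0$ and we are done.

If $d<w$, then $0\le p+d<W$ for every $p\in P$. Hence $p+d\in D_0$ unless $p+d\in P$. Since $P\subseteq D_1$, we also have
$$|\{(\alpha,\beta)\in D_0\times D_1\mid\alpha-\beta=d\}|\ \ge\ \rho-R_P(d).$$
In total, $d$ occurs at least $2\rho-2R_P(d)\ge\rho$ times. ∎

For an example, take the scattered set $P=\{0,1,3\}$, so that $w=4$ and $W=7$. With $a=30$ and $J=10$ we obtain
$$D_0=\{-30,-29,-27\}\cup[-23,-1]\cup\{2,4,5,6\},\qquad D_1=\{0,1,3\}+\{0,30,\dots,270\}.$$
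This is a DSS of index three and redundancy $60$ over $\mathbb Z_{587}$. Since $L(587,3)=60$, it is optimal.

To use Theorem 2.2 for every index, we need short scattered sets. The following set is a coarsened version of the Sidon set of Erdős and Turán [9].

**Lemma 2.3.** *For every $\rho\ge1$, the interval $[0,24\rho)$ contains a scattered set of size $\rho$.*

*Proof.* For $\rho=1$ take $\{0\}$. For $\rho\ge2$, Bertrand's postulate gives an odd prime $\ell$ with $\rho<\ell\le2\rho$. Let $s_j\in[0,\ell)$ be the residue of $j^2$ modulo $\ell$, and put
$$p_j=24j+\lfloor12s_j/\ell\rfloor,\qquad P=\{p_j\mid0\le j<\rho\}.$$
A positive difference $p_{j+h}-p_j$ has the form $24h+\delta$ with $1\le h<\rho$ and $|\delta|\le11$. The difference determines both $h$ and $\delta$.

Given $h$ and $\delta$, the integer $s_{j+h}-s_j$ lies strictly between $(\delta-1)\ell/12$ and $(\delta+1)\ell/12$. This leaves at most $\lceil\ell/6\rceil\le\lceil\rho/3\rceil$ values. Each value determines at most one $j$, because
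$$s_{j+h}-s_j\equiv2hj+h^2\pmod\ell$$
and $2h$ is invertible modulo $\ell$. Hence $R_P(d)\le\lceil\rho/3\rceil\le\rho/2$ for every $d\ge1$. ∎

We now prove the main theorem.

**Theorem 2.4.** *For all positive integers $\rho$ and $n\ge5000\rho$,*
$$\Big\lceil\sqrt{2\rho(n-1)}\,\Big\rceil\ \le\ r(n,\rho)\ \le\ \Big\lceil\sqrt{2\rho(n-1)+195\rho^2}\,\Big\rceil.$$

*Proof.* The lower bound is (1). Let $r$ be the claimed upper bound. Then
$$r^2\ge2\rho n+193\rho^2,\qquad r\ge100\rho.$$
The number under the square root is at least $10^4$ and at most $2.04\rho n$, so
$$r^2\le(1.01)^2\cdot2.04\rho n<2.1\rho n.$$

Let $J$ be an integer nearest to $r/(2\rho)$, and put $b=\rho J$ and $a=r-b$. Then $|a-b|\le\rho$, so $a\ge(r-\rho)/2\ge49\rho$. Since $aJ=ab/\rho$ and $4ab=r^2-(a-b)^2$, we get
$$\frac n2+48\rho\ \le\ \frac{r^2-\rho^2}{4\rho}\ \le\ aJ\ \le\ \frac{r^2}{4\rho}\ \le\ n-48\rho.$$
Apply Theorem 2.2 to the set from Lemma 2.3, with $w=24\rho$ and $W=48\rho-1$. The resulting DSS has redundancy $a+\rho J=r$. ∎

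**Theorem 2.5.** *Let $\rho$ be any positive integer.*

1. *The equality $r(n,\rho)=L(n,\rho)$ holds for all but at most $5000\rho+98\rho\lceil\sqrt{2\rho X}\rceil$ of the lengths $n\le X$.*
2. *For every $n\ge5000\rho^3$, the value of $r(n,\rho)$ is $L(n,\rho)$ or $L(n,\rho)+1$.*

*Proof.* Write $L=L(n,\rho)$. If $n\ge5000\rho$ and $r(n,\rho)\ne L$, then Theorem 2.4 gives
$$L^2-195\rho^2<2\rho(n-1)\le L^2.$$
For a given value of $L$, at most $98\rho$ integers $n$ satisfy these inequalities. For $n\le X$ we have $L\le\lceil\sqrt{2\rho X}\rceil$. This proves the first assertion.

If $n\ge5000\rho^3$, then $L>99\rho^2$. Hence $(L+1)^2>2\rho(n-1)+198\rho^2$, and Theorem 2.4 gives the second assertion. ∎

The first assertion is uniform in $\rho$. It shows that the Levenshtein bound is exact for almost all $n\le X$ even when the index grows with $X$, as long as $\rho=o(X^{1/3})$.

For small indices, scattered sets much shorter than those of Lemma 2.3 are available. Table I shows the lengths settled by Theorem 2.2 with $|D_0|=|D_1|=300$.

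**TABLE I. Lengths at which the optimal redundancy is $600$**

| $\rho$ | $P$ | $J$ | Lengths with $L(n,\rho)=600$ | Lengths at which Theorem 2.2 attains it |
|---|---|---|---|---|
| 3 | $\{0,1,3\}$ | 100 | 59802 to 60001 | 59802 to 59987 |
| 4 | $\{0,1,2,4\}$ | 75 | 44852 to 45001 | 44852 to 44983 |
| 5 | $\{0,1,2,4,7\}$ | 60 | 35882 to 36001 | 35882 to 35971 |

In the modulation scheme of [7], the slots in $D_1$ carry pulses and those in $D_0$ are left empty. The other $Q$ slots carry a word of a constant-weight code, such as a sequence of PPM symbols. Here it is $Q$ that is prescribed, and a layer of $r$ slots gives total length $Q+r$. By Proposition 2.1, a marker of index $\rho$ requires $r\ge r_0$, where $r_0$ is the least positive integer with
$$r_0^2\ge2\rho(Q+r_0-1).$$

**Corollary 2.6.** *If $Q\ge5000\rho^3$, there is a DSS of index $\rho$ with redundancy $r_0+1$ that leaves exactly $Q$ free slots.*

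*Proof.* Put $n=Q+r_0+1$. We have $r_0>99\rho^2$, so
$$(r_0+1)^2-2\rho(n-1)\ \ge\ 2r_0+1-2\rho\ \ge\ 195\rho^2.$$
Theorem 2.4 gives a DSS over $\mathbb Z_n$ of redundancy at most $r_0+1$. If the redundancy is smaller, add unused positions to $D_0$, which does not lower the index. ∎

Pulses cost energy while empty slots do not, so unbalanced markers are also of interest. By (2), a marker with $\rho J$ pulses needs at least $\lceil(n-1)/(2J)\rceil$ empty slots. This is also sharp to within one slot over a wide range.

**Corollary 2.7.** *If $48\rho<J\le n/(96\rho)$, there is a DSS of index $\rho$ over $\mathbb Z_n$ with $|D_1|=\rho J$ and $|D_0|\le\lceil(n-1)/(2J)\rceil+1$.*

*Proof.* Put $a=\lceil(\lfloor n/2\rfloor+48\rho)/J\rceil$. The hypothesis gives $a\ge n/(2J)\ge48\rho$ and $n>4608\rho$. Hence
$$\lfloor n/2\rfloor+48\rho\ \le\ aJ\ \le\ n/2+48\rho+n/96\ \le\ n-48\rho.$$
Theorem 2.2 applies with the set from Lemma 2.3. The bound on $|D_0|=a$ follows from $48\rho+\tfrac12\le J$. ∎

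### C. Large indices

The excess over the Levenshtein bound in Theorem 2.4 is $\mathcal O(1+\rho^{3/2}n^{-1/2})$. For large $\rho$ it is better to spread the holes over the whole interval and to choose them at random. As in [8], randomness controls the fluctuations. Here, however, most differences are still covered by the residue argument, and we pay for the fluctuations only near the differences $0$ and $n/2$.

We use the following Chernoff bounds [10, Theorems 2.1 and 2.8]. If $S$ is a sum of independent indicator variables with mean $\nu$, then for $t>0$,
$$\Pr(S\le\nu-t)\le e^{-t^2/(2\nu)},\qquad\Pr(S\ge\nu+t)\le e^{-t^2/(2\nu+2t/3)}. \tag{3}$$

**Theorem 2.8.** *There is an absolute constant $c$ such that, whenever $n\ge2$ and $1\le\rho\le n/2-c\sqrt{n\log n}$,*
$$r(n,\rho)\le\sqrt{2\rho n}+c\sqrt{\rho\log n}.$$

By (1), no DSS exists when $\rho>n^2/(2n-2)$. The theorem thus covers all but the largest $\mathcal O(\sqrt{n\log n})$ possible indices.

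*Proof.* We take $c\ge120$ sufficiently large. The hypothesis then forces $n$ to be large. Theorem 2.4 settles the case $\rho\le n^{1/3}$, so assume that $\rho>n^{1/3}$. Put
$$a=\big\lceil\sqrt{\rho n/2}\,\big\rceil,\qquad t=3\sqrt{\rho\log n},\qquad\mu=\rho/2+14t,\qquad\theta=\mu/a.$$
For large $n$ we have $\mu\le\rho$. The upper bound on $\rho$ implies $\sqrt\rho+84\sqrt{\log n}\le\sqrt{n/2}$, which gives $\theta\le1/2$ and $a\le\lfloor n/2\rfloor$.

*The random sets.* Let $m=\lceil n/2\rceil$. Represent $\mathbb Z_n$ by $U\cup U'$, where $U=[0,m)$ and $U'=[m-n,0)$. The *column* of a representative $y$ is its residue $\operatorname{col}(y)\in[0,a)$ modulo $a$.

Independently for each $x\in[0,a)$, put $x$ in $P$ with probability $\theta$, in $P'$ with probability $\theta$, and in neither set otherwise. Thus $P\cap P'=\emptyset$. Define
$$D_0=\big([0,a)\setminus P\big)\cup(P-a),$$
$$B=\{y\in U\mid\operatorname{col}(y)\in P\}\cup\{y\in U'\mid\operatorname{col}(y)\in P'\}.$$
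The set $D_0\subseteq[-a,a)$ is a complete system of residues modulo $a$, and it is disjoint from $B$. We will take $D_1$ to be a subset of $B$.

*Expected multiplicities.* For nonzero $d\in\mathbb Z_n$, let $M(d)=|\{\alpha\in D_0\mid\alpha+d\in B\}|$. For $x\in[0,a)$, let $y$ and $y'$ be the representatives of $x+d$ and $x+d-a$. Then $M(d)=\sum_xY_x$, where $Y_x$ indicates the union of the disjoint events
$$E_x=\{x\notin P,\ y\in B\},\qquad E'_x=\{x\in P,\ y'\in B\}.$$
Their probabilities are as follows.

| Position of $y$ (for $E_x$) or $y'$ (for $E'_x$) | $\Pr(E_x)$ | $\Pr(E'_x)$ |
|---|---|---|
| not in column $x$ | $\theta(1-\theta)$ | $\theta^2$ |
| in column $x$ and in $U$ | $0$ | $\theta$ |
| in column $x$ and in $U'$ | $\theta$ | $0$ |

Since $d\ne0$, we have $y\ne x$. There are three cases.

- If $y\in U$ is in column $x$, then $y\ge a$. Hence $y'=y-a\in U$ is in column $x$, and $\Pr(E'_x)=\theta$.
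- If $y'\in U'$ is in column $x$, then $y=y'+a$ is in column $x$. It is less than $a$ and differs from $x$, so $y\in U'$ and $\Pr(E_x)=\theta$.
- Otherwise $\Pr(E_x)+\Pr(E'_x)\ge\theta(1-\theta)+\theta^2=\theta$.

In all cases $\theta\le\mathbb EY_x\le2\theta$, and so $\mu\le\mathbb EM(d)\le2\rho$.

*Concentration.* We split the variables into independent classes, a standard device [11]. The variable $Y_x$ depends only on the random choices at $x$, $\operatorname{col}(y)$ and $\operatorname{col}(y')$. As $x$ runs through $[0,a)$, the representative $y$ runs through at most two intervals of total length $a$, and so does $y'$. Each random choice therefore affects at most five of the variables.

It follows that each variable shares a choice with at most twelve others. Greedy coloring partitions the variables into thirteen classes, each consisting of independent variables. By (3), the sum over a class falls $t$ below its mean with probability at most $e^{-t^2/(4\rho)}=n^{-9/4}$. With probability $1-o(1)$, therefore,
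$$M(d)\ge\mu-13t\ge\rho/2\qquad\text{for all }d\ne0. \tag{4}$$

Split $U$ into intervals of length $a$ and one remainder interval of length $u<a$. Split $U'$ in the same way, with a remainder of length $u'<a$. By (3), the following also hold with probability $1-o(1)$:

- Both $|P|$ and $|P'|$ are within $t$ of $\mu$.
- The two remainder intervals contain at most $\theta u+t$ and $\theta u'+t$ points of $B$, respectively.

Fix an outcome satisfying these conditions and (4).

*Removing the surplus.* Choose $P_0\subseteq P$ and $P'_0\subseteq P'$ with $|P_0|=\lceil\rho/2\rceil$ and $|P'_0|=\lfloor\rho/2\rfloor$. Let $D_1$ consist of:

- the points of $U$ with column in $P_0$;
- the points of $U'$ with column in $P'_0$;
- all points of $B$ within cyclic distance $2a$ of $0$ or of $n/2$.

We check that $\{D_0,D_1\}$ has index $\rho$. Let $1\le d\le n/2$. The multiplicity of $d$ as an outer difference is
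$$|(D_0+d)\cap D_1|+|(D_0-d)\cap D_1|.$$
If $a\le d\le n/2-a$, then $D_0+d\subseteq U$ and $D_0-d\subseteq U'$. Each of these translates meets every column exactly once, so the multiplicity is at least $|P_0|+|P'_0|=\rho$.

For any other $d$, both translates lie within cyclic distance $2a$ of $0$ or of $n/2$, where $D_1$ agrees with $B$. The multiplicity is then $M(d)+M(-d)$, which is at least $\rho$ by (4).

*The redundancy.* The number of points of the first kind in $D_1$ is at most
$$\lceil\rho/2\rceil\lfloor m/a\rfloor+\theta u+t\ \le\ \lceil\rho/2\rceil\frac ma+\mathcal O(t).$$
Likewise there are at most $\lfloor\rho/2\rfloor(n-m)/a+\mathcal O(t)$ points of the second kind. Any remaining point lies in one of the $\mathcal O(t)$ columns of $P\setminus P_0$ or $P'\setminus P'_0$, and each such column contributes $\mathcal O(1)$ points. Hence
$$|D_0|+|D_1|\ \le\ a+\frac{\rho n}{2a}+\mathcal O(t)\ \le\ \sqrt{2\rho n}+\mathcal O\big(\sqrt{\rho\log n}\big).$$
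The implied constants are absolute, so the theorem follows for sufficiently large $c$. ∎

Together, Theorems 2.4 and 2.8 show that in the range of Theorem 2.8,
$$0\ \le\ r(n,\rho)-L(n,\rho)\ =\ \mathcal O\Big(1+\min\big\{\rho^{3/2}n^{-1/2},\ \sqrt{\rho\log n}\big\}\Big).$$
When $n<5000\rho$, the bound $\mathcal O(\sqrt{\rho\log n})$ of Theorem 2.8 alone implies this estimate. In particular, the excess is smaller than $\sqrt n$ by a power of $n$ whenever $\rho\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$.

## III. Concluding Remarks

We have determined the minimum redundancy of a binary marker of any given index for almost all lengths, and to within one position for all large lengths. The optimal markers need no arithmetic condition on the length. Each consists of an interval with $\rho$ relocated points and of $\rho$ arithmetic progressions. For self-synchronizing PPM, this gives a synchronization layer that is optimal to within one slot, both in total length and for a wide range of pulse counts.

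Three questions remain open. First, for each value of the Levenshtein bound our method leaves up to $98\rho$ large lengths undecided between $L(n,\rho)$ and $L(n,\rho)+1$. These include the lengths at which $2\rho(n-1)$ is a square, where attaining the bound would require every nonzero difference to occur exactly $\rho$ times. We do not know whether such systems exist for infinitely many $n$ when $\rho\ge3$ is fixed.

Second, we obtain equality for almost all lengths only when $\rho=o(n^{1/3})$. For larger indices we have no lower bound beyond (1), and the true size of the excess is unknown.

Finally, our arguments use the binary alphabet in an essential way, because one set serves as a complete residue system for the other. It would be interesting to know whether the Levenshtein bound is also exact for almost all lengths over larger alphabets.
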